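\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\GSpin}{{\rm GSpin}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\msc}[1]{\mathscr{#1}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\angb}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\val}[1]{\left| #1 \right|}
\newcommand{\Xc}{\mathscr{X}_{Q,n}^{\mathfrak{c}}}
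\newcommand{\XG}{\mathscr{X}_{Q,n}^{\Gamma}}
\newcommand{\Yc}{Y^{\mathfrak{c}}}
\newcommand{\dia}{\diamondsuit}

\begin{document}

\title[Restriction of genuine principal series and R-groups]{Restriction of genuine principal series and R-groups: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Shahidi and Szpruch stated a formula, in terms of three R-groups, for the restriction to the derived subgroup of a constituent of a unitary unramified genuine principal series. We compute this restriction by a short argument, in which the largest R-group acts on one induced representation and the multiplicity is read off from Frobenius reciprocity. The original formula turns out to be false in the stated generality, already for a fourfold cover of $\GL_2$: its constant factor must be replaced by a sum of twists. We prove the corrected formula under the same hypotheses and determine exactly when it reduces to the original one. It does so for the Kazhdan--Patterson and Savin covers, and for the usual covers of $\GSp_{2r}$ and $\GSpin_{2r+1}$.
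\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a split connected reductive group over a $p$-adic field $F$, and let $G_0$ be its derived group; we identify both with their $F$-points. An irreducible representation of $G$ restricts to a finite direct sum of irreducible representations of $G_0$ \cite{Sil}, and the multiplicities are expected to be governed by the component groups of the L-parameters, see \cite{GK, AP}. For unitary principal series these groups are R-groups, and the multiplicities were found by Keys \cite{Key87}.

Suppose now that $\mu_n \subset F^\times$ with $p \nmid n$, and let $\wt{G}$ be an $n$-fold Brylinski--Deligne cover of $G$ \cite{BD}. The center of the covering torus $\wt{T}_0 \subset \wt{G}_0$ need not be central in $\wt{T} \subset \wt{G}$. As a result, a genuine principal series $I(\chi)$ of $\wt{G}$ may restrict to several different principal series $I(\omega)$ of $\wt{G}_0$, each occurring more than once. For covers of $\GL_2$, the restriction problem is studied in \cite{PP, GSS1, Szp}.

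General $\wt{G}$ was treated by Gao, Shahidi and Szpruch \cite{GSS}. They decompose $I(\chi)|_{\wt{G}_0}$ in \cite[Theorem 1.2]{GSS}, the common multiplicity being the order of a finite group $\Xc$. For unitary unramified $\chi$ and $\omega$, the constituents $\pi_\tau \subset I(\chi)$ and $\pi_\rho \subset I(\omega)$ are indexed by the characters of two R-groups $R_\chi$ and $R_\omega$, both contained in a third one $R^\dia$. These are the component groups $\mca{S}_\chi, \mca{S}_\omega, \mca{S}^\dia$ of loc.\ cit., see \S\ref{SS:R}. The multiplicity formula \cite[Theorem 1.6]{GSS} asserts that
\begin{equation} \label{E:old}
\dim \Hom_{\wt{G}_0}(\pi_\rho, \pi_\tau) = \val{\Xc} \cdot \angb{\Ind_{R_\omega}^{R^\dia} \rho}{\Ind_{R_\chi}^{R^\dia} \tau}_{R^\dia}.
\end{equation}

Our purpose is to give a simpler determination of the left hand side. \emph{The identity \eqref{E:old} cannot be proved as stated, because it fails for some covers} (Example \ref{Eg:4}). We prove a corrected identity with no additional hypothesis, and obtain \eqref{E:old} in every case where it is valid.

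\subsection{Main results}
In \S\ref{S:res} we decompose $I(\chi)|_{\wt{G}_0}$ by restricting functions to cosets, which recovers \cite[Theorem 1.2]{GSS}. In \S\ref{S:uni} we follow the intertwining operators through this decomposition. Each class in $\Xc$ has a representative cocharacter $y$ such that a lift $t_y$ of $y(\varpi)$ centralizes $\wt{T}_0$, and
$$\kappa_y(w) = \chi(\dot{w}^{-1} t_y \dot{w} t_y^{-1})$$
is then a character of $R^\dia$. Here $\varpi$ is a uniformizer and $\dot{w} \in \wt{G}_0$ represents $w$.

\begin{thm}[Theorem \ref{T:main} and Corollary \ref{C:crit}] \label{T:0}
Let $I(\chi)$ be a unitary unramified genuine principal series of $\wt{G}$, and let $I(\omega)$ be any summand, unramified or not, in the decomposition of $I(\chi)|_{\wt{G}_0}$. For all $\tau \in \Irr(R_\chi)$ and $\rho \in \Irr(R_\omega)$,
\begin{equation} \label{E:new}
\dim \Hom_{\wt{G}_0}(\pi_\rho, \pi_\tau) = \sum_{y \in \Xc} \angb{\Ind_{R_\omega}^{R^\dia} \rho}{\Ind_{R_\chi}^{R^\dia} (\tau \kappa_y)}_{R^\dia}.
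\end{equation}
The identity \eqref{E:old} holds for all $\tau, \rho$ if and only if every $\kappa_y$ is trivial on $R_\chi \cap R_\omega$.
\end{thm}

The proof uses the sum $J$ of the unramified $I(\omega')$ in the decomposition, each character $\omega'$ being taken once. The whole group $R^\dia$ acts on $J$, although it need not stabilize $\chi$ or $\omega$. We show two things.
\begin{enumerate}
\item[--] The unramified part of $\pi_\tau|_{\wt{G}_0}$ is the sum over $y$ of the $\tau\kappa_y$-eigenspaces of $R_\chi$ in $J$. This is one change of variables (Lemma \ref{L:twist}).
\item[--] The $R^\dia$-module $\Hom_{\wt{G}_0}(\pi_\rho, J)$ is induced from $\rho$ (Lemma \ref{L:ind}).
\end{enumerate}
Formula \eqref{E:new} is then Frobenius reciprocity. In \S\ref{S:eg} we verify the criterion for the standard families of covers and give the counterexample.

\subsection{Several remarks}
\begin{enumerate}
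\item[(i)] No result of \cite{GSS} is used in the proof. Apart from basic facts on principal series, we quote only the R-group theory which defines $\pi_\tau$ and $\pi_\rho$. It concerns one group at a time, and is stated in \S\ref{SS:R}.
\item[(ii)] The argument in \cite[\S 4.4]{GSS}, modelled on \cite{Key87}, lets only $R_\chi$ act. It invokes a lemma of Keys on modules over commuting algebras, splits a torsor of characters into $R_\chi$-orbits, identifies an induced module for each orbit, and reassembles these by Mackey's formula. We keep the idea of recognizing an induced module from permuted summands. Applying it once to $R^\dia$ removes the orbit decomposition and the reassembly, and taking eigenspaces replaces the lemma of Keys. Our \S\ref{SS:dec} is the Mackey argument of \cite[\S 2.5]{GSS}, written with explicit maps.
\item[(iii)] The discrepancy arises where \cite[\S 4.4]{GSS} writes the intertwining operator of $I(\chi)$ as $\val{\Xc}$ identical copies of an operator for $\wt{G}_0$. By Lemma \ref{L:twist}, the copies differ by the scalars $\kappa_y(w)$. Such scalars are familiar from the action of intertwining operators on different spherical vectors, see \cite{Key82, Mis} and \cite[\S 5.4, \S 6.2]{GSS}; the latter uses the same change of variables.
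\item[(iv)] Numbered references to \cite{GSS} and \cite{Gao} are to the arXiv versions. The parts of \cite{GSS} on metaplectic tensor products and Whittaker spaces are not discussed here.
\end{enumerate}

\section{Restriction of genuine principal series} \label{S:res}

\subsection{Covering groups}
Let $O \subset F$ be the ring of integers and $q$ the order of the residue field. Fix an embedding $\mu_n \subset \C^\times$. Let $TU \subset G$ be a Borel subgroup with modulus character $\delta$, where $T = \mbf{T}(F)$ is a split maximal torus. Write $Y$, $\Phi \supset \Phi_+$ and $W$ for the cocharacter lattice, the roots and the Weyl group. A subscript $0$ marks the corresponding object for $G_0$; thus $Y_0 = Y \cap \Q\Phi^\vee$.

The cover $\wt{G}$ comes with a $W$-invariant quadratic form $Q$ on $Y$, whose bilinear form $B_Q$ gives the commutator on $\wt{T}$:
\begin{equation} \label{E:comm}
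[y(a), x(b)] = (a,b)_n^{B_Q(y,x)} \qquad (x, y \in Y, \ a, b \in F^\times).
\end{equation}
The cover splits canonically and $T$-equivariantly over unipotent subgroups normalized by $T$. We fix a splitting $s_K$ over the standard hyperspecial subgroup $K$, and regard $U$ and $K$ as subgroups of $\wt{G}$. Each $w \in W$ is represented by some $\dot{w} \in K_0 = K \cap G_0$. For $y \in Y$, let $t_y \in \wt{T}$ be a lift of $y(\varpi)$.

Consider the lattices
$$\begin{aligned}
Y_{Q,n} &= \{y \in Y: B_Q(y, Y) \subset n\Z\}, & Y^\natural &= \{y \in Y: B_Q(y, Y_0) \subset n\Z\}, \\
Y_{0,Q,n} &= Y_0 \cap Y^\natural, & \Yc &= \{y \in Y: B_Q(y, Y_{0,Q,n}) \subset n\Z\}
\end{aligned}$$
and the finite groups
$$\Xc = \Yc/(Y_0 + Y_{Q,n}) \ \subset \ \XG = Y/(Y_0 + Y_{Q,n}).$$
By \eqref{E:comm}, the element $t_y$ centralizes $\wt{T}$ if $y \in Y_{Q,n}$, and centralizes $\wt{T}_0$ if $y \in Y^\natural$.

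As $p \nmid n$, the Hilbert symbol is trivial on pairs of units, and $(\varpi, -)_n$ identifies $O^\times/O^{\times n}$ with $\mu_n$. It follows that
$$\wt{A} := Z(\wt{T})\, \mbf{T}(O) = \bigcup_{y \in Y_{Q,n}} \mu_n t_y \mbf{T}(O)$$
is the centralizer of $\mbf{T}(O)$ in $\wt{T}$, and is maximal abelian. The same holds for $\wt{A}_0 \subset \wt{T}_0$, with the lattice $Y_{0,Q,n}$. We put
$$Z^\dia = Z(\wt{T}) \cap \wt{T}_0, \qquad A^\dia = \wt{A} \cap \wt{T}_0 = Z^\dia\, \mbf{T}_0(O) \subset \wt{A}_0.$$

\begin{lm} \label{L:lat}
The element $t_y$ centralizes $Z(\wt{T}_0) \cap \mbf{T}_0(O)$ if and only if $y \in \Yc$. Moreover, $\Yc = Y_0 + Y^\natural$.
\end{lm}
\begin{proof}
Let $u$ generate $O^\times/O^{\times n}$. Modulo $n$-th powers, each element of $\mbf{T}_0(O)$ is $x(u)$ for some $x \in Y_0$, and it is central in $\wt{T}_0$ exactly when $x \in Y_{0,Q,n}$. The first claim thus follows from \eqref{E:comm}.

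The form $B_Q$ modulo $n$ is a perfect pairing on $Y_0/Y_{0,Q,n}$. For $y \in \Yc$, the functional $B_Q(y,-)$ on this group therefore equals $B_Q(y_0,-)$ for some $y_0 \in Y_0$, and then $y - y_0 \in Y^\natural$. The reverse inclusion is immediate.
\end{proof}

From now on, \emph{representatives of $\Xc$ are chosen in $Y^\natural$}.

Let $\chi$ be a genuine character of $Z(\wt{T})$, and $\tilde\chi$ an extension to $\wt{A}$. By the Stone--von Neumann theorem, $i(\chi) = \Ind_{\wt{A}}^{\wt{T}} \tilde\chi$ is the unique irreducible representation of $\wt{T}$ with central character $\chi$ \cite[Theorem 3.1]{We}. Inducing in stages, we realize the principal series $I(\chi)$ on the smooth functions $f: \wt{G} \to \C$ satisfying
$$f(aug) = \delta(a)^{1/2} \tilde\chi(a) f(g) \qquad (a \in \wt{A}, \ u \in U).$$
We use two standard facts, for which see \cite{Mc} and \cite[Theorem 5.2]{BZ}.
\begin{enumerate}
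\item[(P1)] $I(\chi)^K \ne 0$ if and only if $\chi$ is trivial on $Z(\wt{T}) \cap \mbf{T}(O)$. In this case $\chi$ and $I(\chi)$ are called unramified, and we take $\tilde\chi$ trivial on $\mbf{T}(O)$.
\item[(P2)] The normalized Jacquet module of $I(\chi)$ has composition factors $i({}^w\chi)$, $w \in W$. Hence a subrepresentation of $I(\chi)$ has a nonzero map to $I(\chi')$ only if $\chi' \in W\chi$.
\end{enumerate}
Here and below, ${}^g\chi(a) = \chi(g^{-1} a g)$.

\subsection{Restriction to cosets} \label{SS:dec}
For $t \in \wt{T}$, consider the normalized induction $J_t = \Ind_{A^\dia U}^{\wt{G}_0}({}^t\tilde\chi)$ and the $\wt{G}_0$-map
$$r_t: I(\chi) \longrightarrow J_t, \qquad (r_t f)(g) = \delta(t)^{1/2} f(t^{-1} g).$$
It identifies the functions supported on the open set $\wt{A} t^{-1} \wt{G}_0$ with $J_t$; the inverse sends $h$ to $a t^{-1} g \mapsto \delta(at^{-1})^{1/2} \tilde\chi(a) h(g)$. Since $\wt{G}/\wt{A}\,\wt{G}_0 = \wt{T}/\wt{A}\,\wt{T}_0 = \XG$, we obtain
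\begin{equation} \label{E:cosets}
(r_{t_y})_y: \ I(\chi)|_{\wt{G}_0} \xrightarrow{\ \sim\ } \bigoplus_{y \in \XG} J_{t_y}.
\end{equation}

Next, $J_{t_y}$ is the direct sum of the representations induced from the extensions of ${}^{t_y}\tilde\chi|_{A^\dia}$ to the abelian group $\wt{A}_0 = Z(\wt{T}_0) A^\dia$. Restriction to $Z(\wt{T}_0)$ identifies these extensions with the set $\msc{E}_y$ of characters $\omega$ of $Z(\wt{T}_0)$ such that
$$\omega = \chi \text{ on } Z^\dia, \qquad \omega = {}^{t_y}\tilde\chi \text{ on } Z(\wt{T}_0) \cap \mbf{T}_0(O).$$
Therefore
\begin{equation} \label{E:J}
J_{t_y} = \bigoplus_{\omega \in \msc{E}_y} I(\omega).
\end{equation}

\begin{thm}[{cf.\ \cite[Theorem 1.2]{GSS}}] \label{T:dec}
For every genuine character $\chi$ of $Z(\wt{T})$,
$$i(\chi)|_{\wt{T}_0} = \val{\Xc} \cdot \bigoplus_{y} \bigoplus_{\omega \in \msc{E}_y} i(\omega), \qquad
I(\chi)|_{\wt{G}_0} = \val{\Xc} \cdot \bigoplus_{y} \bigoplus_{\omega \in \msc{E}_y} I(\omega),$$
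where $y$ runs over $\XG/\Xc$. The $i(\omega)$ are pairwise non-isomorphic, and so are the $I(\omega)$ in the generic case where $\chi|_{Z^\dia}$ has trivial stabilizer in $W$. If $\chi$ is unramified, then $I(\omega)$ is unramified exactly when $\omega \in \msc{E}_0$.
\end{thm}
\begin{proof}
By Lemma \ref{L:lat}, the sets $\msc{E}_y$ and $\msc{E}_{y'}$ are equal if $y - y' \in \Yc$, and disjoint otherwise. The second decomposition now follows from \eqref{E:cosets} and \eqref{E:J}. The same maps, applied to functions on $\wt{T}$ and with $\delta$ omitted, give the first. The remaining claims follow from (P2) and (P1).
\end{proof}

\section{Unitary unramified principal series} \label{S:uni}

\subsection{Intertwining operators and R-groups} \label{SS:R}
Let $\chi$ be unramified. For a root $\alpha$, put $n_\alpha = n/\gcd(n, Q(\alpha^\vee))$ and $\chi_\alpha = \chi(\wt{h}_\alpha(\varpi^{n_\alpha}))$, where $\wt{h}_\alpha(a)$ is the standard lift of $\alpha^\vee(a)$. Weyl invariance of $Q$ gives
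\begin{equation} \label{E:BQ}
B_Q(\alpha^\vee, y) = Q(\alpha^\vee) \angb{\alpha}{y},
\end{equation}
so that $\wt{h}_\alpha(\varpi^{n_\alpha}) \in Z^\dia$. Let $U_w \subset U$ be the subgroup with roots $\Phi_+ \cap w(-\Phi_+)$. The normalized intertwining operator $\mca{A}(w,\chi): I(\chi) \to I({}^w\chi)$ is the meromorphic continuation of $\gamma(w,\chi) T(w)$, where
$$(T(w) f)(g) = \int_{U_w} f(\dot{w}^{-1} u g)\, du, \qquad \gamma(w,\chi) = \prod_{\alpha > 0,\ w\alpha < 0} \frac{1 - \chi_\alpha}{1 - q^{-1}\chi_\alpha^{-1}}.$$
Write $W(\chi)$ for the stabilizer of $\chi$ in $W$, and set
$$\Phi_\chi = \{\alpha \in \Phi: \chi_\alpha = 1\}, \qquad R_\chi = \{w \in W(\chi): w(\Phi_\chi \cap \Phi_+) \subset \Phi_+\}.$$
For unitary $\chi$, we quote the following from \cite[\S 3--\S 4]{Gao}, which builds on \cite{Li, Luo}.
\begin{enumerate}
\item[(R1)] The operators $\mca{A}(w,\chi)$ are holomorphic at $\chi$, and for all $w_1, w_2 \in W$ one has $\mca{A}(w_1 w_2, \chi) = \mca{A}(w_1, {}^{w_2}\chi) \mca{A}(w_2, \chi)$.
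\item[(R2)] One has $({}^w\chi)_{w\alpha} = \chi_\alpha$, and $\Phi_\chi$ is a root system whose Weyl group $W(\Phi_\chi)$ fixes $\chi$.
\item[(R3)] The group $R_\chi$ is abelian. For $\tau \in \Irr(R_\chi)$, let $\pi_\tau \subset I(\chi)$ be the subspace on which $\mca{A}(w,\chi) = \tau(w)$ for all $w \in R_\chi$. The $\pi_\tau$ are irreducible and pairwise non-isomorphic, and $I(\chi) = \bigoplus_\tau \pi_\tau$.
\end{enumerate}
These facts apply equally to $\wt{G}_0$. (The paper \cite{Gao}, from which \cite{GSS} also takes this parametrization, assumes the Brylinski--Deligne invariant $\eta$ trivial modulo $n$-th powers. We make no other use of $\eta$.)

Fix a unitary unramified $\chi$, put $\chi^\dia = \chi|_{Z^\dia}$, and define
$$R^\dia = \{w \in W(\chi^\dia): w(\Phi_\chi \cap \Phi_+) \subset \Phi_+\}.$$
Every $\omega \in \msc{E}_0$ extends $\chi^\dia$. Hence $\omega_\alpha = \chi_\alpha$ for all $\alpha$, and $R_\chi$ and $R_\omega$ are the stabilizers of $\chi$ and $\omega$ in $R^\dia$. The group $W(\chi^\dia)$ preserves $\Phi_\chi$, and its subgroup $W(\Phi_\chi)$ permutes the positive systems of $\Phi_\chi$ simply transitively. Thus
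\begin{equation} \label{E:WR}
W(\chi^\dia) = R^\dia \ltimes W(\Phi_\chi).
\end{equation}

The translation to the notation of \cite{GSS} is as follows. The R-group of a unitary unramified character is the component group of its parameter \cite[Theorem 4.9]{Gao}, whence $\mca{S}_\chi = R_\chi$ and $\mca{S}_\omega = R_\omega$. The group $\mca{S}^\dia$ is attached to the parameter of $\chi^\dia$ for the auxiliary cover $\wt{H}$ with cocharacter lattice $Y_0 \cap Y_{Q,n}$ and coroots $n_\alpha\alpha^\vee$. The R-group of that character is $R^\dia$. So $\mca{S}^\dia = R^\dia$, and this group is abelian by (R3). The maps between the three dual groups induce the identity on $W$, so the embeddings of component groups are the inclusions of R-groups.

\subsection{The action of $R^\dia$}
Put
$$J = J_1 = \bigoplus_{\omega \in \msc{E}_0} I(\omega).$$
The set $\msc{E}_0$ consists of all unramified extensions of $\chi^\dia$ to $Z(\wt{T}_0)$, and so is stable under $R^\dia$. By (R1), the operators $\mca{A}(w) = \bigoplus_\omega \mca{A}(w,\omega)$ define an action of $R^\dia$ on $J$ commuting with $\wt{G}_0$. Since $\omega_\alpha = \chi_\alpha$, the operator $\mca{A}(w)$ is given on all of $J$ by $\gamma(w,\chi) T(w)$. Note also that $J_{t_y} = J$ for $y \in Y^\natural$.

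\begin{lm} \label{L:twist}
For $y \in Y^\natural$ and $w \in W$, the element $z = \dot{w}^{-1} t_y \dot{w} t_y^{-1}$ lies in $Z^\dia$. The function $\kappa_y(w) = \chi(z)$ is bimultiplicative on $Y^\natural \times R^\dia$, and
$$\mca{A}(w) \circ r_{t_y} = \kappa_y(w) \cdot r_{t_y} \circ \mca{A}(w,\chi) \qquad (w \in R_\chi).$$
\end{lm}
\begin{proof}
Write $t = t_y$. The element $z$ lifts $(w^{-1}y - y)(\varpi) \in T_0$. It is central in $\wt{T}$, since
$$B_Q(w^{-1}y - y, x) = B_Q(y, wx - x) \in B_Q(y, Y_0) \subset n\Z \qquad (x \in Y).$$
Being central, $z$ is multiplicative in $t$. It does not depend on the choice of $\dot{w}$, as $t$ centralizes $\wt{T}_0$. The identity $z(w_1 w_2) = \dot{w}_2^{-1} z(w_1) \dot{w}_2 \cdot z(w_2)$ then shows that $\kappa_y$ is a character of $W(\chi^\dia)$.

Let $\delta_w$ be the modulus of $T$ on $U_w$. As $w\Phi_+$ is obtained from $\Phi_+$ by changing the signs of the roots of $U_w$, we have $\delta(zt) = \delta(\dot{w}^{-1} t \dot{w}) = \delta(t) \delta_w(t)^{-2}$. For any unramified $\chi$ in the domain of convergence and $f \in I(\chi)$, the substitution $u \mapsto t^{-1} u t$ gives
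$$\begin{aligned}
(r_t T(w) f)(g) &= \delta(t)^{1/2} \int_{U_w} f(\dot{w}^{-1} u t^{-1} g)\, du \\
&= \delta(zt)^{1/2} \int_{U_w} f\big((zt)^{-1} \dot{w}^{-1} u g\big)\, du = \chi(z)^{-1} (T(w) r_t f)(g).
\end{aligned}$$
Multiply by $\gamma(w,\chi)$ and continue meromorphically in $\chi$.
\end{proof}

\begin{lm} \label{L:ind}
For $\omega \in \msc{E}_0$ and $\rho \in \Irr(R_\omega)$, one has $\Hom_{\wt{G}_0}(\pi_\rho, J) \simeq \Ind_{R_\omega}^{R^\dia} \rho$ as representations of $R^\dia$.
\end{lm}
\begin{proof}
By (P2), only the summands $I({}^w\omega)$ of $J$ contribute. Now ${}^w\omega \in \msc{E}_0$ means that $w \in W(\chi^\dia)$, and $W(\Phi_\chi)$ fixes $\omega$ by (R2). So \eqref{E:WR} gives
$$\Hom_{\wt{G}_0}(\pi_\rho, J) = \bigoplus_{w \in R^\dia/R_\omega} \Hom_{\wt{G}_0}(\pi_\rho, I({}^w\omega)).$$
The group $R^\dia$ permutes these summands transitively. By (R3), the summand for $w = 1$ is a line on which its stabilizer $R_\omega$ acts by $\rho$.
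\end{proof}

\subsection{The multiplicity formula}
A character $\omega \in \msc{E}_x$ with $x \in Y$ arbitrary has the form ${}^{t}\omega'$, where $t = t_x$ and $\omega' \in \msc{E}_0$. Thus $I(\omega) \simeq {}^t I(\omega')$ is unramified for $t K_0 t^{-1}$. As in \cite[Corollary 4.13]{GSS}, we label its constituents with respect to this subgroup; that is, $R_\omega = R_{\omega'}$ and $\pi_\rho$ is the $t$-conjugate of the constituent of $I(\omega')$ labelled by $\rho$.

\begin{thm} \label{T:main}
Let $\chi$ be unitary and unramified, and let $\omega \in \msc{E}_x$ for some $x \in Y$. Then \eqref{E:new} holds for all $\tau \in \Irr(R_\chi)$ and $\rho \in \Irr(R_\omega)$.
\end{thm}
\begin{proof}
Since ${}^t\pi_\tau \simeq \pi_\tau$ for $t \in \wt{T}$, we may assume $\omega \in \msc{E}_0$. For $y \notin \Yc$, the characters in $\msc{E}_y$ are ramified and so lie outside $W\omega$. By (P2), the corresponding terms of \eqref{E:cosets} receive no nonzero map from $\pi_\rho$. Hence $\varphi \mapsto (r_{t_y} \circ \varphi)_y$ is an isomorphism
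$$\Hom_{\wt{G}_0}(\pi_\rho, I(\chi)) \simeq \bigoplus_{y \in \Xc} \Hom_{\wt{G}_0}(\pi_\rho, J).$$
On the left, the $\tau$-eigenspace of $R_\chi$ is $\Hom_{\wt{G}_0}(\pi_\rho, \pi_\tau)$. By Lemma \ref{L:twist}, it corresponds to the sum over $y$ of the $\tau\kappa_y$-eigenspaces on the right. By Lemma \ref{L:ind} and Frobenius reciprocity, the $y$-th of these has dimension
\[\angb{\Ind_{R_\omega}^{R^\dia} \rho}{\tau\kappa_y}_{R_\chi} = \angb{\Ind_{R_\omega}^{R^\dia} \rho}{\Ind_{R_\chi}^{R^\dia}(\tau\kappa_y)}_{R^\dia}. \qedhere\]
\end{proof}

To compare this with \eqref{E:old}, put
$$R^\natural = \{w \in R_\chi \cap R_\omega: \kappa_y(w) = 1 \text{ for all } y \in Y^\natural\}.$$

\begin{cor} \label{C:crit}
Under the same assumptions,
$$\dim \Hom_{\wt{G}_0}(\pi_\rho, \pi_\tau) =
\begin{cases}
\val{\Xc} \cdot \dfrac{[R^\dia : R_\chi R_\omega]}{[R_\chi \cap R_\omega : R^\natural]} & \text{if } \tau = \rho \text{ on } R^\natural, \\[2mm]
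0 & \text{otherwise.}
\end{cases}$$
If $R^\natural = R_\chi \cap R_\omega$, then \eqref{E:old} holds for all $\tau, \rho$. Otherwise it fails, however the constituents are labelled.
\end{cor}
\begin{proof}
Again we may assume $\omega \in \msc{E}_0$. If $y \in Y_{Q,n}$, then $\kappa_y(w) = {}^w\chi(t_y)/\chi(t_y)$. If $y \in Y_{0,Q,n}$, then $\kappa_y(w) = {}^w\omega(t_y)/\omega(t_y)$. So $y \mapsto \kappa_y$ induces a homomorphism
\begin{equation} \label{E:kappa}
\Xc = Y^\natural/(Y_{Q,n} + Y_{0,Q,n}) \longrightarrow \Irr(R_\chi \cap R_\omega),
\end{equation}
whose image is the group of characters trivial on $R^\natural$.

As $R^\dia$ is abelian, the $y$-th term of \eqref{E:new} counts the characters of $R^\dia$ extending both $\rho$ and $\tau\kappa_y$. It equals $[R^\dia : R_\chi R_\omega]$ if $\kappa_y = \rho\tau^{-1}$ on $R_\chi \cap R_\omega$, and is zero otherwise. Counting the fibre of \eqref{E:kappa} over $\rho\tau^{-1}$ gives the formula. If \eqref{E:kappa} is trivial, all terms of \eqref{E:new} are equal and we get \eqref{E:old}. If not, the nonzero multiplicities are smaller than $\val{\Xc} \cdot [R^\dia : R_\chi R_\omega]$, which is the only nonzero value of the right hand side of \eqref{E:old}.
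\end{proof}

\section{Some examples} \label{S:eg}

\subsection{Covers of $\GL_r$, $\GSp_{2r}$ and $\GSpin_{2r+1}$}
The original formula is valid for linear groups, where it is due to Keys \cite{Key87}, and for the families singled out in \cite[\S 2.4]{GSS}.

\begin{prop} \label{P:ok}
The identity \eqref{E:old} holds whenever $Y^\natural \subset Y_0 + Y_{Q,n} + Y^W$. This condition is satisfied if $n = 1$, and for every $n$ by
\begin{enumerate}
\item[(i)] the covers of $\GL_r$ with $Q(\alpha^\vee) = -1$ (Kazhdan--Patterson) or $-2$ (Savin);
\item[(ii)] the covers of $\GSp_{2r}$ with $Q = -1$ on the short coroots;
\item[(iii)] the covers of $\GSpin_{2r+1}$ with $Q = 2$ on the long coroots.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{E:BQ} we have $Y^W \subset Y^\natural$. For $y \in Y^W$, the element $t_y$ centralizes every root subgroup, and so $\kappa_y = 1$. The condition says that $Y^W$ generates $\Xc$, so it makes \eqref{E:kappa} trivial. For $n = 1$ it holds because $Y_{Q,n} = Y$.

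Let $y \in Y^\natural$. By \eqref{E:BQ}, $n_\alpha$ divides $\angb{\alpha}{y}$ for every root $\alpha$. In (i), and in (ii) and (iii) for odd $n$, the number $n_\alpha$ is independent of $\alpha$ and $n_\alpha Y \subset Y_{Q,n}$; for Savin covers, note that $B_Q$ takes even values. As these groups have connected center, $y \in n_\alpha Y + Y^W$, which suffices.

Now let $n = 2m$, and write $y = \sum_{i=0}^r y_i e_i$ in the standard basis. For $\GSp_{2r}$, one has $Y_0 = \bigoplus_{i \geq 1} \Z e_i$ and $Y^W = \Z(2e_0 + e_1 + \dots + e_r)$. The long simple root gives $n \mid 2y_r - y_0$. So $y_0$ is even and $y \in Y_0 + Y^W$.

For $\GSpin_{2r+1}$, the simple coroots are $e_i - e_{i+1}$ and $2e_r - e_0$, and $Y^W = \Z e_0$. The divisibility conditions read $n \mid y_i - y_{i+1}$ for $1 \leq i < r$, and $m \mid y_r$. Hence $y \in nY + \Z e_0 + \Z v$, where $v = m(e_1 + \dots + e_r) \in Y^\natural$. If $r$ is even, then $v \in Y_0 + \Z e_0$. If $r$ is odd, then
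$$B_Q(v, e_r) = m\big(2Q(e_r) + (r-1) B_Q(e_1, e_r)\big) \in n\Z,$$
and $v \in Y_{Q,n}$ because $Y = Y_0 + \Z e_r$.
\end{proof}

\subsection{Two covers of $\GL_2$}
The failure of \eqref{E:old} in the first example can be checked without Theorem \ref{T:main}.

\begin{eg} \label{Eg:4}
Take $n = 4$ (say $F = \Q_5$), and let $\wt{G} = \GL_2(F) \times \mu_4$ with the product
$$(g, \zeta)(g', \zeta') = \big(gg', \ \zeta\zeta' (\det g, \det g')_4\big)$$
and the splitting $s_K(k) = (k,1)$. This is the Brylinski--Deligne cover with $Q(y_1, y_2) = (y_1 + y_2)^2$ and trivial $\eta$. It is a determinantal cover in the sense of \cite{GW}, and is mentioned at the end of \cite[\S 5]{GSS}. Here $n_\alpha = 1$ and
$$Y_{Q,n} = \Z(1,-1) \oplus \Z(1,1), \qquad Y_{0,Q,n} = Y_0, \qquad Y^\natural = \Yc = Y, \qquad \val{\Xc} = 2.$$
Choose a unitary unramified $\chi$ with $\chi_\alpha = -1$. The reflection $w_\alpha$ inverts $\wt{h}_\alpha(\varpi)$ and fixes $t_{(1,1)}$, so it fixes $\chi$. There is a single $\omega$, namely $\chi|_{\wt{T}_0}$, and $R_\chi = R_\omega = R^\dia = W$.

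We have $\wt{G}_0 = \SL_2(F) \times \mu_4$, and $I(\omega) = \pi^+ \oplus \pi^-$ is the principal series of $\SL_2(F)$ attached to the nontrivial unramified quadratic character. Formula \eqref{E:old} would say that $\pi_\tau|_{\wt{G}_0}$ is $2\pi^+$ or $2\pi^-$. But $\wt{G}$ acts on $\SL_2(F)$ through the usual conjugation by $\GL_2(F)$, which interchanges the non-isomorphic representations $\pi^+$ and $\pi^-$ \cite{GK}. They must therefore occur equally often in $\pi_\tau$, and \eqref{E:old} is false. No other constant in place of $\val{\Xc}$ would help, so \cite[Conjecture 1.3 (ii)]{GSS} fails for this cover too.

On the other hand, $\kappa_{(1,0)}(w_\alpha) = \chi_\alpha^{-1} = -1$, and \eqref{E:new} gives $\pi_\tau|_{\wt{G}_0} = \pi^+ \oplus \pi^-$ for both $\tau$.
\end{eg}

\begin{eg}
The failure persists when $Q$ is nondegenerate and $\wt{G}_0$ does not split. Take $G = \GL_2$, $n = 12$ and $Q(y_1, y_2) = 3y_1^2 + 2y_1 y_2 + 3y_2^2$. Then $n_\alpha = 3$ and
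$$Y_{Q,n} = \Z(3,-3) \oplus \Z(3,3), \qquad Y_{0,Q,n} = 3Y_0, \qquad \Yc = Y, \qquad \val{\Xc} = 6.$$
For $\chi_\alpha = -1$, the three R-groups are again $W$. Moreover $(3,0) \in Y^\natural$ and $\kappa_{(3,0)}(w_\alpha) = -1$. By Corollary \ref{C:crit} all four multiplicities equal $3$, whereas the right hand side of \eqref{E:old} takes the values $6$ and $0$.
\end{eg}

\begin{thebibliography}{GSS23}

\bibitem[AP19]{AP} J. D. Adler and D. Prasad, \emph{Multiplicity upon restriction to the derived subgroup}, Pacific J. Math. \textbf{301} (2019), 1--14.

\bibitem[BZ77]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.

\bibitem[BD01]{BD} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $\mathbf{K}_2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{94} (2001), 5--85.

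\bibitem[Gao23]{Gao} F. Gao, \emph{R-group and Whittaker space of some genuine representations}, J. Inst. Math. Jussieu \textbf{22} (2023); arXiv:1912.07408.

\bibitem[GSS21]{GSS} F. Gao, F. Shahidi, and D. Szpruch, \emph{Restrictions, L-parameters, and local coefficients for genuine representations}, arXiv:2102.08859.

\bibitem[GSS23]{GSS1} F. Gao, F. Shahidi, and D. Szpruch, \emph{Local coefficients and gamma factors for principal series of covering groups}, Mem. Amer. Math. Soc. \textbf{283} (2023); arXiv:1902.02686.

\bibitem[GW19]{GW} F. Gao and M. H. Weissman, \emph{Whittaker models for depth zero representations of covering groups}, Int. Math. Res. Not. (2019); arXiv:1705.07557.

\bibitem[GK82]{GK} S. S. Gelbart and A. W. Knapp, \emph{L-indistinguishability and R groups for the special linear group}, Adv. Math. \textbf{43} (1982), 101--121.

\bibitem[Key82]{Key82} C. D. Keys, \emph{Reducibility of unramified unitary principal series representations of $p$-adic groups and class-1 representations}, Math. Ann. \textbf{260} (1982), 397--402.

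\bibitem[Key87]{Key87} C. D. Keys, \emph{L-indistinguishability and R-groups for quasisplit groups: unitary groups in even dimension}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 31--64.

\bibitem[Li12]{Li} W.-W. Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes. II. Analyse harmonique locale}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 787--859.

\bibitem[Luo20]{Luo} C. Luo, \emph{Knapp--Stein dimension theorem for finite central covering groups}, Pacific J. Math. \textbf{306} (2020), 265--280.

\bibitem[McN12]{Mc} P. J. McNamara, \emph{Principal series representations of metaplectic groups over local fields}, in: Multiple Dirichlet series, L-functions and automorphic forms, Progr. Math. \textbf{300}, Birkh\"auser, 2012, 299--327.

\bibitem[Mis12]{Mis} M. Mishra, \emph{Structure of the unramified L-packet}, arXiv:1212.1439.

\bibitem[PP16]{PP} S. P. Patel and D. Prasad, \emph{Multiplicity formula for restriction of representations of $\widetilde{\GL_2}(F)$ to $\widetilde{\SL_2}(F)$}, Proc. Amer. Math. Soc. \textbf{144} (2016), 903--908.

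\bibitem[Sil79]{Sil} A. J. Silberger, \emph{Isogeny restrictions of irreducible admissible representations are finite direct sums of irreducible admissible representations}, Proc. Amer. Math. Soc. \textbf{73} (1979), 263--264.

\bibitem[Szp24]{Szp} D. Szpruch, \emph{Whittaker spaces for reducible unitary principal series representations of $\widetilde{\SL_2(F)}$}, arXiv:2411.11460.

\bibitem[Wei09]{We} M. H. Weissman, \emph{Metaplectic tori over local fields}, Pacific J. Math. \textbf{241} (2009), 169--200.

\end{thebibliography}

\end{document}
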